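# An $n^{4/3}$ Complexity Theorem for U-statistics with Applications to Kernel-based Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernel tests such as MMD and KSD use a U-statistic with $n^2$ terms. Known faster versions either lose power or need structure that can disappear in high dimensions. We prove that for every positive semidefinite kernel, in every dimension, the statistic can be computed to within its worst-case sampling error using $O(n^{4/3})$ kernel evaluations and arithmetic operations. We also prove that the exponent $4/3$ is optimal among tests that access the data through kernel evaluations, even when these are chosen adaptively. Up to logarithms, this determines the trade-off between power, sample size and computation. With $n$ samples and $T$ evaluations of a bounded kernel, the smallest detectable MMD is $n^{-1/2}+T^{-3/8}$. At effective dimension $d_{\rm eff}$, the detection threshold of the complete statistic costs $n^{4/3}\min\{n,d_{\rm eff}\}^{2/3}$ evaluations.

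## 1 Introduction

We study degree-two U-statistics whose kernel is positive semidefinite. The main examples are the test statistics for the Maximum Mean Discrepancy (MMD; Gretton et al., 2012) and the Kernelized Stein Discrepancy (KSD; Chwialkowski et al., 2016).

Huang, Liu, Duncan and Gandy (2023) found the limiting distribution of such a statistic when the dimension and the kernel change with the sample size $n$. This describes the high-dimensional power of a test that uses all $n^2$ kernel values. A companion question goes back to Gretton et al. (2012) and Ramdas et al. (2015): how much of this power can be had at a lower cost?

Existing answers are of two kinds. Incomplete U-statistics work for every kernel, but with $T$ kernel evaluations they are only guaranteed to detect an MMD of order $T^{-1/4}$. They need $T\asymp n^2$ to reach the optimal order $n^{-1/2}$. Compression and low-rank methods can reach that order much faster, but their guarantees require low dimension or decaying eigenvalues. This suggests that quadratic cost is the price of working in arbitrary dimension.

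We show that it is not, and we identify the correct cost.

### 1.1 Overview of results

Let $X_1,\dots,X_n$ be i.i.d. and let $u$ be a positive semidefinite kernel. Put
$$
D=\mathbb E\,u(X_1,X_2),\qquad D_n=\frac1{n(n-1)}\sum_{i\ne j}u(X_i,X_j),
$$
$$
\tau=\mathbb E\,u(X_1,X_1),\qquad \sigma_{\rm full}^2=\operatorname{Var}u(X_1,X_2).
$$

Theorem 1 gives, for each $\varepsilon\in(0,1]$, an unbiased approximation $\widehat D_n$ of $D_n$ with
$$
\text{cost }O\big((n/\varepsilon)^{4/3}\big)\qquad\text{and}\qquad \mathbb E|\widehat D_n-D_n|\le C\varepsilon\Big(\frac\tau n+\sqrt{\frac{\tau D}n}\Big).
$$
The bracket is the worst-case order of the sampling error of $D_n$. The only moment assumption is $\tau<\infty$.

Theorem 4 is the converse. It gives a Gaussian mean shift, of squared size $T^{-3/4}$ up to logarithms, that no algorithm detects with $T$ adaptively chosen evaluations.

Theorem 7 combines the two. Over two-sample problems with $\tau\le1$ and $\sigma_{\rm full}\le\sigma$, the smallest detectable value of $D=\mathrm{MMD}^2$ is, up to logarithms,
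$$
\frac\sigma n+\min\Big\{\frac\sigma{T^{1/2}},\ \frac1{T^{3/4}}\Big\}.\tag{1}
$$
Thus there is a computational phase transition in the effective dimension $d_{\rm eff}=\sigma^{-2}$. When $T\ll d_{\rm eff}^2$, subsampling is optimal. When $T\gg d_{\rm eff}^2$, the computational term is polynomially smaller than the subsampling error.

Section 2 gives the setup and the intuition. Section 3 states the main results, and Section 4 applies them to testing. Proofs are in the appendices.

### 1.2 Related literature

*Convergence results for U-statistics.* The theorem of Huang et al. (2023) was extended to higher degrees by Huang, Austern and Orbanz (2024). Huang and Orbanz (2024) gave lower bounds on its rate. These works concern the complete statistic. Corollary 3 transfers the original theorem to the fast one.

*Fast kernel tests.* The optimal rate $n^{-1/2}$ for estimating the MMD is due to Tolstikhin et al. (2016). Linear-time, block and incomplete statistics trade power for time (Gretton et al., 2012; Zaremba et al., 2013; Ramdas et al., 2015; Schrab et al., 2022). Optimal rates in subquadratic time have been obtained by thinning (Domingo-Enrich et al., 2023; Carrell et al., 2025), random features (Choi and Kim, 2024) and Nyström approximation (Chatalic et al., 2025; Kalinke et al., 2025). These results use conditions on the dimension, the distributions or the spectrum. To our knowledge, no earlier method attains the optimal rate with $O(n^{2-c})$ evaluations for all bounded kernels, and no superlinear lower bound was known.

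*Randomised linear algebra.* Removing a low-rank part and sampling the remainder is the idea behind Hutch++ (Meyer et al., 2021). Musco and Woodruff (2017) showed that positive semidefinite matrices can be approximated from few entries. Our algorithm uses many ranks at once, as in multilevel Monte Carlo (Giles, 2008). Its low-rank parts come from the randomised Kaczmarz method (Strohmer and Vershynin, 2009) with averaged iterates (cf. Bach and Moulines, 2013). Each level is a cross statistic of the kind used by Shekhar et al. (2022).

*Lower bounds.* Cesa-Bianchi et al. (2015) and Fernández et al. (2019) count kernel evaluations for learning and clustering. Brennan et al. (2021) study Wishart matrices observed on a fixed set of entries. To handle adaptive sets, we borrow the device of two opposite shifts from Pfister's (1981) proof of the Mermin–Wagner theorem. As in Richthammer (2007), the shifts depend on the configuration.

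## 2 Setup and motivation

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. The data space, distribution and kernel may all depend on $n$.

### 2.1 Moment terms and cost

We assume that $u(x,x')=\langle\Phi(x),\Phi(x')\rangle$ for a measurable map $\Phi$ into a separable Hilbert space, and that $\tau<\infty$. Then $D=\|\mathbb E\Phi(X_1)\|^2$. Following Huang et al. (2023), put
$$
\sigma_{\rm cond}^2=\operatorname{Var}\mathbb E[u(X_1,X_2)\mid X_1],\qquad \sigma_{\max}=\max\{\sigma_{\rm full},\sqrt{n-1}\,\sigma_{\rm cond}\}.
$$
We use three facts:
$$
\operatorname{Var}D_n=\frac{4(n-2)\sigma_{\rm cond}^2+2\sigma_{\rm full}^2}{n(n-1)},\qquad \sigma_{\rm full}\le\tau,\qquad \sigma_{\rm cond}^2\le\sigma_{\rm full}D.\tag{2}
$$
The first is Hoeffding's formula, and the second follows from Cauchy–Schwarz. For the third, $\sigma_{\rm cond}^2$ is the quadratic form of $\operatorname{Cov}\Phi(X_1)$ at $\mathbb E\Phi(X_1)$. This operator has squared Hilbert–Schmidt norm $\sigma_{\rm full}^2-2\sigma_{\rm cond}^2$.

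An algorithm sees the data only through *evaluations*: it names two data points, possibly equal, and receives their kernel value. It may be randomised, and each request may depend on earlier answers. Our upper bounds also count real arithmetic operations and random draws. Our lower bounds allow unlimited computation.

### 2.2 Sketch of intuition

Take $\tau=1$ and suppose that $D$ is small, so that the target accuracy is $1/n$. After the top $r$ eigendirections of $u$ are removed, the remaining kernel has mean square at most $1/r$. Its U-statistic reaches accuracy $1/n$ on only $n/\sqrt r$ points.

There are two ways to treat this remainder. Evaluating it on all pairs of those points costs $n^2/r$. Extracting its next $r$ directions costs about $r$ evaluations per point, or $n\sqrt r$ in total. We use the second option for $r=1,2,4,\dots$ until the first becomes cheaper. This happens at $r=n^{2/3}$, where both cost $n^{4/3}$.

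For the converse, let the data be isotropic noise in slightly more than $\sqrt T$ dimensions, with a mean shift orthogonal to the noise. Then $T$ evaluations are too few to identify the noise subspace. Each kernel value carries noise of size $T^{-1/4}$, and averaging $T$ values leaves $T^{-3/4}$. The work lies in showing that no adaptive choice of entries does better.

## 3 Main results

### 3.1 Computing the statistic

The upper bound holds for every fixed data set.

**Theorem 1.** *There is a randomised algorithm with the following property. Let $K$ be any $n\times n$ positive semidefinite matrix, let $S=\sum_{i,j}K_{ij}$, and let $\varepsilon\in(0,1]$. The algorithm uses at most $C\min\{n^2,(n/\varepsilon)^{4/3}\}$ entries of $K$ and operations. Its output $\widehat S$ satisfies*
$$
\mathbb E\widehat S=S,\qquad \operatorname{Var}\widehat S\le3\varepsilon^2\operatorname{Tr}K\,(\operatorname{Tr}K+2S).
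$$

**Remark 2.** The choice of entries depends on $K$ only through its diagonal, and no eigendecomposition is needed. Applying the theorem to $(x_ix_jK_{ij})$ handles any quadratic form $x^\top Kx$. This covers permuted and wild-bootstrap statistics, and the empirical MMD between samples of different sizes.

For $K_{ij}=u(X_i,X_j)$, define
$$
\widehat D_n=\frac{\widehat S-\operatorname{Tr}K}{n(n-1)}.
$$
For $\varepsilon=0$ we set $\widehat D_n=D_n$. Part (ii) of the next result uses the two assumptions of Huang et al. (2023), which are recalled in Lemma 11.

**Corollary 3.** *(i) We have $\mathbb E[\widehat D_n\mid X_1,\dots,X_n]=D_n$ and*
$$
\mathbb E|\widehat D_n-D_n|\le C\varepsilon\,\frac{\tau+\sqrt{n\tau D}}n.
$$
*(ii) If the assumptions of Lemma 11 hold and $\varepsilon(\tau+\sqrt{n\tau D})=o(\sigma_{\max})$, then*
$$
\sup_{t\in\mathbb R}\big|\mathbb P(\widehat D_n>t)-\mathbb P(D_n>t)\big|\to0.
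$$

In particular, suppose that $\sigma_{\rm full}\asymp\tau$ and $D=O(\tau/n)$, as for a fixed kernel under local alternatives. Under the same assumptions, any budget $\omega(n^{4/3})$ gives the asymptotic power of the complete statistic, with no loss in the constant.

### 3.2 A mean shift that cannot be detected

**Theorem 4.** *There are absolute constants $c,T_0>0$ such that the following holds for every integer $T\ge T_0$. There exist a dimension $d$, a covariance matrix $\Sigma$ and a vector $\mu\in\mathbb R^d$ with*
$$
\operatorname{Tr}\Sigma=\tfrac14,\qquad \operatorname{Tr}\Sigma^2\le\tfrac14T^{-1/2},\qquad \Sigma\mu=0,\qquad \|\mu\|^2=\frac c{T^{3/4}(\log T)^{5/2}},
$$
*and with the following property. Draw independent samples, of any sizes, from $P=\mathcal N(0,\Sigma)$ and from $Q$. Let a test make at most $T$ adaptive evaluations of inner products between points of the pooled sample. Then its rejection probabilities under $Q=P$ and under $Q=\mathcal N(\mu,\Sigma)$ differ by at most $1/4$.*

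**Remark 5.** The test may know $\Sigma$ and $\mu$, and it receives exact real numbers. The restriction to kernel evaluations matters: the theorem says nothing about algorithms that read coordinates or explicit features of the data.

### 3.3 Proof overview

Theorem 1 follows the sketch in Section 2.2, with products of random projections in place of eigendirections. A telescoping identity bounds the variances of all levels together, so no logarithm is lost.

The proof of Theorem 4 has three steps.

1. **Transport.** We split the noise into $O(\log T)$ independent blocks. A triangular linear map of the first block approximately produces any small prescribed change of the queried entries. Each later block corrects the error of the previous one.
2. **Adaptivity.** The transport depends on which entries were queried. It is still injective, because rerunning the algorithm recovers those entries. This yields a change-of-variables inequality for every fixed shift.
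3. **Cost of the transport.** For two opposite shifts the first-order costs cancel. The second-order cost involves operator norms of certain random linear functionals. We bound these by backward induction over the blocks, applying step 2 to a family of auxiliary shifts.

## 4 Kernel-based testing in high dimensions

### 4.1 Notations

Let $X_1,\dots,X_n\sim Q$ and $Y_1,\dots,Y_n\sim P$ be independent, and let $\kappa$ be a kernel. The MMD statistic is the U-statistic of the pairs $(X_i,Y_i)$ with
$$
u\big((x,y),(x',y')\big)=\kappa(x,x')+\kappa(y,y')-\kappa(x,y')-\kappa(x',y).
$$
This kernel is positive semidefinite, and $D=\mathrm{MMD}^2(P,Q)$. The Stein kernel that defines KSD is also positive semidefinite, so Theorem 1 and Corollary 3 apply to KSD as well. The rest of this section concerns MMD.

To test $P=Q$ at level $\alpha\in(0,1)$, draw $\lceil1/\alpha\rceil$ independent vectors $\xi$ of uniform signs. Recompute $\widehat D_n$ for each matrix $(\xi_i\xi_jK_{ij})$, keeping the algorithm's random seed. Reject if the original value is strictly larger than all these replicates. The diagonal is unchanged, so the replicates need no new evaluations.

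### 4.2 General results

**Proposition 6.** *The test has level $\alpha$ for every $n\ge2$ and $\varepsilon\in[0,1]$. Put $\delta=(\sigma_{\rm full}+\varepsilon\tau)/n$. If $D>0$, its type II error is at most*
$$
C\Big(\sqrt{\frac\delta D}+\frac\delta{\alpha D}+\frac1{\alpha n}\Big).
$$
*Moreover, $\mathbb E\big|(\widehat D_n)_+^{1/2}-D^{1/2}\big|\le C\sqrt\delta$ for every $D\ge0$.*

For $\sigma\in(0,1]$, let $\mathcal C(\sigma)$ be the class of triples $(\kappa,P,Q)$, on any data space, with $\tau\le1$ and $\sigma_{\rm full}\le\sigma$. A test *detects* $t$ if, throughout this class, it errs with probability at most $1/3$ both when $P=Q$ and when $D\ge t$. Let $\Delta(n,T,\sigma)$ be the infimum of the values detected by tests that make at most $T$ evaluations of $\kappa$.

**Theorem 7.** *For all $\sigma\in(0,1]$ and all $n,T$ above an absolute constant,*
$$
c\Big(\frac\sigma n+\frac{\min\{\sigma T^{-1/2},T^{-3/4}\}}{(\log T)^{5/2}}\Big)\le\Delta(n,T,\sigma)\le C\Big(\frac\sigma n+\min\{\sigma T^{-1/2},T^{-3/4}\}\Big).
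$$
*The upper bound is attained with $O(T)$ operations by a test that does not know $\sigma$.*

With unlimited computation the threshold is $\sigma/n$. Up to logarithms, reaching it uniformly over $\mathcal C(\sigma)$ takes
$$
T\asymp n^{4/3}\min\{n,d_{\rm eff}\}^{2/3},\qquad d_{\rm eff}=\sigma^{-2}.
$$
Taking $\sigma=\varepsilon$ also shows that the cost in Theorem 1 is optimal in both $n$ and $\varepsilon$, up to logarithms. Indeed, any algorithm with that guarantee yields, through Proposition 6, a test that detects $C\varepsilon/n$.

**Corollary 8.** *Over kernels bounded by one, the minimax separation for testing in MMD and the minimax mean absolute error for estimating the MMD both lie between*
$$
c\big(n^{-1/2}+T^{-3/8}(\log T)^{-5/4}\big)\qquad\text{and}\qquad C\big(n^{-1/2}+T^{-3/8}\big).
$$
*The lower bound already holds for the RBF kernel $\exp(-\|x-x'\|^2/2)$ and Gaussian mean shifts in arbitrary dimension.*

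So $O(n^{4/3})$ evaluations suffice for the rate $n^{-1/2}$, and $\Omega(n^{4/3}(\log n)^{-10/3})$ are necessary. We do not know whether the logarithmic gap can be closed.

### 4.3 Gaussian mean-shift example

Take $P=\mathcal N(0,I_d)$ and $Q=\mathcal N(\mu,I_d)$ with $\|\mu\|=\Theta(1)$. Use the kernel $\exp(-\|x-x'\|^2/(2\gamma))$ with $\gamma=\Theta(d)$. Here $\tau=\Theta(1)$, and the moment computations of Huang et al. (2023) give
$$
D=\Theta(d^{-1}),\qquad \sigma_{\rm full}^2=\Theta(d^{-1}),\qquad \sigma_{\rm cond}^2=\Theta(d^{-2}).
$$
Hence $\tau+\sqrt{n\tau D}\asymp\sqrt d\,\sigma_{\max}$. By Corollary 3(i), a budget $\omega(n^{4/3}d^{2/3})$ reproduces $D_n$ up to a vanishing fraction of its standard deviation. This budget can be taken subquadratic whenever $d=o(n)$, which is the whole non-degenerate side of their phase transition.

---

Appendix A states the published results that we use. Appendix B proves Theorem 1, Appendix C proves Theorem 4, and Appendix D proves the remaining statements.

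## Appendix A. Auxiliary tools

**Lemma 9** (Vershynin, 2018, Theorem 4.6.1). *Let $Z$ be a $k\times p$ standard Gaussian matrix, and let $t\ge0$ satisfy $\sqrt k+t\le\sqrt p$. With probability at least $1-2e^{-t^2}$,*
$$
\|ZZ^\top-pI\|_{\rm op}\le C\sqrt p\,(\sqrt k+t).
$$

**Lemma 10** (Jiang and Li, 2015; Bubeck et al., 2016). *Let $Z$ be an $N\times q$ standard Gaussian matrix. Let $\Xi$ be a symmetric $N\times N$ matrix with density proportional to $\exp(-\|\Xi\|_F^2/4)$. If $q/N^3\to\infty$, the total variation distance between $ZZ^\top/q$ and $I+q^{-1/2}\Xi$ tends to zero.*

**Lemma 11.** *Fix $\nu\in(2,3]$ and assume the following.*

1. *The central $L_\nu$ norms of $u(X_1,X_2)$ and $\mathbb E[u(X_1,X_2)\mid X_1]$ are $O(\sigma_{\rm full})$ and $O(\sigma_{\rm cond})$ respectively, and $\sigma_{\rm full}>0$.*
2. *For each $n$, $u(X_1,X_2)$ is the $L_\nu$ sum of a series $\sum_k\lambda_kf_k(X_1)f_k(X_2)$.*

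*Then for every $h>0$,*
$$
\sup_t\mathbb P\big(|D_n-t|\le h\sigma_{\max}/n\big)\le C\sqrt h+o(1).
$$

**Proof.** The main theorem of Huang et al. (2023) approximates $D_n$, with Kolmogorov error $o(1)$, by a limit of quadratic polynomials in Gaussian variables. Their variances converge to $\operatorname{Var}D_n\asymp\sigma_{\max}^2/n^2$. By Theorem 8 of Carbery and Wright (2001), such a polynomial falls in an interval of length $h$ standard deviations with probability at most $C\sqrt h$. ∎

## Appendix B. Proof of Theorem 1

Write $K_{ij}=\langle\phi_i,\phi_j\rangle$ and put
$$
a=\frac1n\sum_i\phi_i,\qquad t=\frac{\operatorname{Tr}K}n,\qquad m=\frac n\varepsilon.
$$
Then $S=n^2\|a\|^2$. If $m\ge n^{3/2}$, we compute $S$ exactly. So assume $m<n^{3/2}$, which gives
$$
\varepsilon^{-2}<m^{2/3}<n.\tag{3}
$$
Read the diagonal of $K$. If it vanishes, return zero.

### B.1 Random projections

Draw i.i.d. vectors $\psi_1,\psi_2,\dots$, choosing $\phi_i$ with probability $K_{ii}/\operatorname{Tr}K$. Let $\Pi_r$ be the orthogonal projection onto $\psi_r^\perp$. Put $R_0=I$ and $R_r=\Pi_r\cdots\Pi_1$. Let $\phi,\phi'$ be uniform draws from $\phi_1,\dots,\phi_n$, independent of each other and of the $\psi_r$.

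**Lemma 12.** *For every fixed vector $w$,*
$$
\sum_{r\ge0}\mathbb E\langle R_rw,\phi'\rangle^2\le t\|w\|^2.
$$
*The same bound holds with $R_r^\top$ in place of $R_r$.*

**Proof.** By Pythagoras, $\|R_rw\|^2-\|R_{r+1}w\|^2=\langle R_rw,\psi_{r+1}\rangle^2/\|\psi_{r+1}\|^2$. Given $\psi_1,\dots,\psi_r$, this has mean
$$
\frac1{\operatorname{Tr}K}\sum_i\langle R_rw,\phi_i\rangle^2=\frac1t\,\mathbb E\big[\langle R_rw,\phi'\rangle^2\mid\psi_1,\dots,\psi_r\big].
$$
Take expectations and sum over $r$. For the last claim, $R_r^\top=\Pi_1\cdots\Pi_r$ has the same law as $R_r$. ∎

### B.2 The estimator

Let $j_0=\lceil\log_2\varepsilon^{-2}\rceil$ and $J=\lceil\log_2m^{2/3}\rceil$. By (3), $j_0\le J$. For $j_0\le j\le J$, define
$$
A_j=2^{-j}\sum_{2^j\le r<2^{j+1}}R_r,\qquad n_j=\lceil m2^{-j/2}\rceil,
$$
and set $A_{J+1}=0$. Let each of $a_j,a_j'$ be the mean of $n_j$ fresh independent uniform draws from $\phi_1,\dots,\phi_n$. The output is
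$$
\widehat S=n^2\Big[\langle(I-A_{j_0})a,a\rangle+\sum_{j=j_0}^J\langle(A_j-A_{j+1})a_j,a_j'\rangle\Big].\tag{4}
$$

*Mean.* Given the $\psi_r$, the expectation of the bracket telescopes to $\|a\|^2$. So $\widehat S$ is conditionally unbiased, and its variance is the mean of its conditional variance.

*Variance.* For a fixed operator $B$, expand $a_j$ and $a_j'$ around $a$. The three random terms are orthogonal, and centring only decreases their second moments. Hence
$$
\operatorname{Var}\langle Ba_j,a_j'\rangle\le\frac{\mathbb E\langle Ba,\phi'\rangle^2+\mathbb E\langle B\phi,a\rangle^2}{n_j}+\frac{\mathbb E\langle B\phi,\phi'\rangle^2}{n_j^2}.
$$
Put $g_j=\mathbb E\langle A_ja,\phi'\rangle^2+\mathbb E\langle A_j\phi,a\rangle^2$ and $h_j=\mathbb E\langle A_j\phi,\phi'\rangle^2$. Jensen's inequality and Lemma 12, with $w=a$ and with $w=\phi$, give
$$
\sum_j2^jg_j\le2t\|a\|^2,\qquad \sum_j2^jh_j\le t^2.
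$$
For $j\ge j_0$ we have $n_j^{-1}\le\varepsilon2^j/m$ and $n_j^{-2}\le2^j/m^2$. The levels in (4) are conditionally independent, so
$$
\frac{\operatorname{Var}\widehat S}{n^4}\le\sum_{j=j_0}^J2^{j+1}\Big(\frac{\varepsilon(g_j+g_{j+1})}m+\frac{h_j+h_{j+1}}{m^2}\Big)\le\frac{6\varepsilon t\|a\|^2}m+\frac{3t^2}{m^2}.
$$
This is the stated variance bound.

*Cost.* For any $w$, we have $R_rw=w-\sum_{k\le r}c_k\psi_k$, where
$$
c_k=\frac{\langle w,\psi_k\rangle-\sum_{i<k}c_i\langle\psi_i,\psi_k\rangle}{\|\psi_k\|^2}.
$$
Therefore, for $j\le J$,
$$
\langle A_jw,w'\rangle=\langle w,w'\rangle-\sum_{k<2^{j+1}}\min\{1,2-k2^{-j}\}\,c_k\langle\psi_k,w'\rangle.
$$
All inner products needed for (4) are averages of entries of $K$. The term $\langle w,w'\rangle$ cancels everywhere except at level $J$. The costs are as follows.

- The Gram matrix of the $\psi_k$ with $k<2^{J+1}$, and all recursions for the $c_k$, cost $O(4^J)$.
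- The first term of (4) costs $O(n2^{j_0})=O(m^2/n)$.
- The inner products of $a_j,a_j'$ with the $\psi_k$ cost $O(\sum_jn_j2^j)=O(m2^{J/2})$.
- The inner product $\langle a_J,a_J'\rangle$ costs $O(n_J^2)$.

By (3) and the choice of $J$, each is $O(m^{4/3})$. Drawing the indices also fits within this bound. ∎

## Appendix C. Proof of Theorem 4

In this appendix, $o(1)$ refers to $T\to\infty$ and is uniform over algorithms.

### C.1 The construction

By conditioning on its random seed, we may take the algorithm to be deterministic. It touches at most $2T$ points. The points within each sample are i.i.d., so we may relabel them in order of first use. Thus we may assume that each sample has exactly $2T$ points. Put
$$
N=4T,\quad s=\lceil\sqrt{2T}\rceil,\quad \ell=\log T,\quad L=\lceil5\log_2N\rceil,\quad p=\lceil C_0^2s\ell^3\rceil,\quad \eta=N^{-2}.
$$
The absolute constant $C_0\ge1$ is chosen in Lemma 16, and the constants $C$ in Sections C.2–C.4 do not depend on it. We take $T$ large, so that in particular $p\le N$. Define
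$$
\Sigma=\frac1{4(Lp+1)}\operatorname{diag}\big(I_{Lp},\ N^{-4}I_{N^4},\ 0\big),
$$
and let $\mu$ point along the last coordinate. The conditions on $\operatorname{Tr}\Sigma$, $\operatorname{Tr}\Sigma^2$ and $\Sigma\mu$ hold.

Multiply the Gram matrix of the pooled sample by $4(Lp+1)$ and subtract $I$. By Lemma 10, at a cost of $o(1)$ in total variation, we may replace the result by
$$
H=\sum_{k=1}^LZ_kZ_k^\top+\eta\,\Xi\quad\text{under the null},\qquad H+\theta yy^\top\quad\text{under the alternative}.
$$
Here the $Z_k$ are $N\times p$ standard Gaussian matrices and $\Xi$ is as in Lemma 10, all independent. The vector $y\in\{0,1\}^N$ marks the sample from $Q$, and $\theta=4(Lp+1)\|\mu\|^2$.

It suffices to treat
$$
0\le\theta\le c_1\sqrt{p/T}\tag{5}
$$
for a small absolute constant $c_1$. This allows $\|\mu\|^2\asymp1/(L\sqrt{pT})\asymp T^{-3/4}\ell^{-5/2}$.

Write $\omega=(Z_1,\dots,Z_L,\Xi)$ and $E_k=Z_kZ_k^\top-pI$. Let $\mathcal E$ be the event that

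- $\|\Xi\|_F\le2N$, and
- every submatrix of every $E_k$ with at most $s$ rows and $s$ columns has operator norm at most $p/12$.

Apply Lemma 9 to all sets of $2s$ rows, with $t^2=3s\log N$. Since $s\ell/p\to0$, a union bound gives $\mathbb P(\mathcal E)=1-o(1)$.

### C.2 Weights on the queried entries

Let $G$ be a graph on $[N]$ with at most $T$ edges, loops allowed. Write $i\sim j$ for adjacency and let $d_i=\#\{j:i\sim j\}$. Then $\sum_id_i\le2T\le s^2$.

Order the vertices by degree, breaking ties by index. Write $i\to j$ if $i\sim j$ and $i$ precedes or equals $j$. Put $w_i=1+d_i/s$, so that $w_i\le w_j$ whenever $i\to j$. We have
$$
\#\{j:i\to j\}\le s,\qquad \sum_{i:\,i\sim j}w_i\le sw_j,\qquad \sum_{(i,j):\,i\to j}w_i\le3T.\tag{6}
$$
For the first bound, a vertex with $r$ out-neighbours has $r$ neighbours of degree at least $r$, so $r^2\le s^2$. The second sum is at most $d_j+s$. The third is at most $T+\sum_id_i$, by the first bound.

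For a symmetric matrix $B$, let $B^G$ agree with $B$ on $G$ and vanish elsewhere. Put
$$
b_i^2=\sum_{j:\,i\to j}B_{ij}^2,\qquad \|B\|_G^2=\sum_iw_ib_i^2.
$$
Define $M=M(B)$ by $M_{ij}=B_{ij}/p$ if $i\to j$ and $i\ne j$, by $M_{ii}=B_{ii}/(2p)$ at loops, and by zero elsewhere. This matrix is triangular in the vertex order, and $p(M+M^\top)=B^G$. Finally, set
$$
\mathcal L_kB=-(ME_k+E_kM^\top),\qquad \mathcal R_kB=MZ_kZ_k^\top M^\top.
$$
Replacing $Z_k$ by $(I+M)Z_k$ changes $H$ by
$$
B^G-\mathcal L_kB+\mathcal R_kB.\tag{7}
$$

**Lemma 13.** *On $\mathcal E$, the following holds for every $G$, $B$ and $k$. The rows $v_i$ of $M(B)Z_k$ satisfy*
$$
\sum_iw_i\|v_i\|^2\le2\|B\|_G^2/p.\tag{8}
$$
*If $\|B\|_G\le p/8$, then $\|\mathcal L_kB-\mathcal R_kB\|_G\le\frac12\|B\|_G$.*

**Proof.** Row $i$ of $M$ has at most $s$ nonzero entries and norm at most $b_i/p$. Thus $\|v_i\|^2\le2b_i^2/p$, which gives (8). For the same reason, any $s$ entries of row $i$ of $ME_k$ have squares summing to at most $b_i^2/144$. Hence
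$$
\sum_{i\to j}w_i(ME_k)_{ij}^2\le\|B\|_G^2/144.
$$

For the transposed term, fix $j$. List the vertices $i$ with $i\to j$ by decreasing weight, and cut the list into consecutive groups of $s$. The largest weight in the first group is at most $w_j$. The largest weight in each later group is at most the mean weight of the preceding group. By (6), these largest weights sum to at most $2w_j$. Therefore
$$
\sum_{i:\,i\to j}w_i(ME_k)_{ji}^2\le2w_jb_j^2/144.
$$
Summing over $j$ and combining the two terms gives $\|\mathcal L_kB\|_G\le\|B\|_G/4$.

Finally, $(\mathcal R_kB)_{ij}=\langle v_i,v_j\rangle$. By Cauchy–Schwarz and (8), $\|\mathcal R_kB\|_G\le2\|B\|_G^2/p\le\|B\|_G/4$. ∎

### C.3 The transport

Fix $G$, a symmetric matrix $B$ and a starting block $l\le L$. Define
$$
B_l=B,\qquad M_k=M(B_k),\qquad B_{k+1}=\mathcal L_kB_k-\mathcal R_kB_k\qquad(l\le k\le L).
$$
Let $\Psi_{G,l,B}$ be the map that leaves $Z_1,\dots,Z_{l-1}$ unchanged and sends
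$$
Z_k\mapsto(I+M_k)Z_k\quad(k\ge l),\qquad \Xi\mapsto\Xi+B_{L+1}^G/\eta.
$$
By (7) the changes telescope, and
$$
H(\Psi_{G,l,B}\,\omega)=H(\omega)+B\quad\text{on }G.\tag{9}
$$

Let $G(\omega)$ be the graph of entries that the algorithm reads from $H(\omega)$. Put
$$
\Omega_B=\{\omega\in\mathcal E:\|B\|_{G(\omega)}\le p/8\}.
$$
From now on $G=G(\omega)$. On $\Omega_B$, Lemma 13 gives
$$
\|B_k\|_G\le2^{l-k}\|B\|_G,\qquad |(M_k)_{ii}|\le1/16.\tag{10}
$$
On this set, define
$$
\begin{aligned}
\Lambda_{l,B}={}&-\sum_{k=l}^L\Big[\operatorname{Tr}(M_kZ_kZ_k^\top)+\tfrac12\|M_kZ_k\|_F^2-p\log\det(I+M_k)\Big]\\
&-\frac{\langle B_{L+1}^G,\Xi\rangle}{2\eta}-\frac{\|B_{L+1}^G\|_F^2}{4\eta^2}.
\end{aligned}
$$

**Lemma 14.** *Fix $l$ and a deterministic $B$, and write $\Psi\omega=\Psi_{G(\omega),l,B}\,\omega$. For $\omega\in\Omega_B$, the algorithm makes the same requests and receives the same answers on $H(\Psi\omega)-B$ as on $H(\omega)$. For every measurable $\Omega'\subset\Omega_B$,*
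$$
\mathbb E\big[e^{\Lambda_{l,B}};\Omega'\big]=\mathbb P(\Psi(\Omega'))\le1.
$$

**Proof.** The first claim follows from (9) by induction over the requests. In particular, $\Psi\omega$ determines $G(\omega)$.

Given $G$, the matrix $M_k$ depends only on $Z_l,\dots,Z_{k-1}$, and $I+M_k$ is invertible by (10). We can therefore recover $Z_l,Z_{l+1},\dots,Z_L$ and $\Xi$ in turn from $\Psi\omega$. So $\Psi$ is injective on $\Omega_B$.

For fixed $G$, the map $\Psi_{G,l,B}$ is polynomial. Its derivative is block triangular, with determinant $\prod_k\det(I+M_k)^p$. The quantity $e^{\Lambda_{l,B}}$ is this determinant times the ratio of the Gaussian densities at $\Psi\omega$ and $\omega$. Change variables on each of the finitely many sets $\Omega'\cap\{G(\omega)=G\}$. Their images are disjoint, so summing proves the claim. ∎

### C.4 The cost of the transport

*Proof overview.* We separate the part of $\Lambda_{l,B}$ that is linear in $B$. Lemma 15 bounds the remainder in terms of the linear parts at later blocks. Lemma 16 uses this to bound the linear part at block $l$, which closes the induction.

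Define random linear functionals on symmetric matrices by
$$
S_{L+1}(B)=\frac{\langle B^G,\Xi\rangle}{2\eta},\qquad S_k(B)=\operatorname{Tr}(M(B)E_k)+S_{k+1}(\mathcal L_kB).
$$
They depend on $B$ only through $B^G$. Put
$$
\Gamma_k=\sup\Big\{|S_k(xx^\top)|:\sum_iw_ix_i^2\le1\Big\}.
$$

**Lemma 15.** *If $\omega\in\Omega_B$ and $\Gamma_k\le2^k$ for all $l<k\le L+1$, then*
$$
|\Lambda_{l,B}+S_l(B)|\le C2^l\|B\|_G^2/p.
$$

**Proof.** By definition,
$$
S_k(B_k)=\operatorname{Tr}(M_kE_k)+S_{k+1}(B_{k+1})+S_{k+1}(\mathcal R_kB_k).
$$
Sum over $k$ and use $Z_kZ_k^\top=pI+E_k$. This gives
$$
\begin{aligned}
\Lambda_{l,B}+S_l(B)={}&\sum_{k=l}^L\Big[S_{k+1}(\mathcal R_kB_k)-\tfrac12\|M_kZ_k\|_F^2-p\big(\operatorname{Tr}M_k-\log\det(I+M_k)\big)\Big]\\
&-\frac{\|B_{L+1}^G\|_F^2}{4\eta^2}.
\end{aligned}
$$

The matrix $\mathcal R_kB_k$ is the sum of $xx^\top$ over the columns $x$ of $M_kZ_k$. So (8) bounds the first term in the bracket by $2\Gamma_{k+1}\|B_k\|_G^2/p$ in absolute value, and the second by $\|B_k\|_G^2/p$. Since $M_k$ is triangular, the third is at most $p\sum_i(M_k)_{ii}^2\le\|B_k\|_G^2/p$ in absolute value. By (10), the whole sum is bounded by
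$$
C\sum_{k\ge l}2^k4^{l-k}\|B\|_G^2/p\le C2^l\|B\|_G^2/p.
$$

The last term is at most $4^{l-L}N^4\|B\|_G^2$. This is at most $2^l\|B\|_G^2/p$, because $l\le L$, $2^L\ge N^5$ and $p\le N$. ∎

**Lemma 16.** *If $C_0$ is large enough, there is an event $\mathcal G\subset\mathcal E$ of probability $1-o(1)$ on which $\Gamma_l\le2^l$ for all $1\le l\le L+1$.*

**Proof.** For nonempty $A,A'\subset[N]$, put $F_{A,A'}=1_A1_{A'}^\top+1_{A'}1_A^\top$. Consider the deterministic shifts $B=\pm tF_{A,A'}$, where $t\in[1,N]$ is a power of two. By Lemma 14 and Markov's inequality,
$$
\mathbb P\big(\Omega_B\cap\{\Lambda_{l,B}>3(|A|+|A'|)\log N\}\big)\le N^{-3(|A|+|A'|)}.
$$
The sum over $A,A',t,l$ and the sign is $o(1)$. Let $\mathcal G$ be $\mathcal E$ with all these events removed.

Fix $\omega\in\mathcal G$. We have $\Gamma_{L+1}\le\|\Xi\|_F/(2\eta)\le N^3\le2^{L+1}$. Suppose that the claim holds at all indices above $l$.

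*Step 1: a first bound for sets.* Let $\beta=C_0s\ell^2$, so that $\beta\le p/8$ and $\beta^2/p\le s\ell$. Write $F=F_{A,A'}$. If $\|F\|_G=0$, then $S_l(F)=0$. Otherwise $1\le\|F\|_G\le2\sqrt{3T}$ by (6), so some admissible $t$ satisfies $\beta/2\le t\|F\|_G\le\beta$. Lemma 15, applied to both signs, gives
$$
t|S_l(F)|\le3(|A|+|A'|)\log N+C2^ls\ell.
$$
In either case,
$$
|S_l(F_{A,A'})|\le\frac{C2^l}{C_0\ell}\cdot\frac{|A|+|A'|+s}s\,\|F_{A,A'}\|_G.\tag{11}
$$

*Step 2: balancing the two sets.* Write $w(A)=\sum_{i\in A}w_i$ and
$$
e=e(A,A')=\sum_{i\in A,\ j\in A',\ i\sim j}\min\{w_i,w_j\}.
$$
Then $\|F_{A,A'}\|_G^2\le4e$, and $e$ is additive in $A'$. By $w_i\ge1$ and (6),
$$
e\le\min\{w(A)w(A'),\ s\,w(A),\ 3s^2\}.\tag{12}
$$
By symmetry we may assume $|A|\le|A'|$. Put $q=\max\{|A|,s\}$, and split $A'$ into $\lceil|A'|/q\rceil$ sets of size at most $q$. Apply (11) to each piece and use Cauchy–Schwarz:
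$$
|S_l(F_{A,A'})|\le\frac{C2^l}{C_0\ell}\cdot\frac qs\sqrt{\lceil|A'|/q\rceil\,e}.
$$
If $|A'|\le s$, the factor after the dot is $\sqrt e$, and we use the first bound in (12). Otherwise $q\le|A'|$, and that factor is at most $s^{-1}\sqrt{2qe|A'|}$. The last two bounds in (12) give $qe\le3s^2w(A)$. In both cases,
$$
|S_l(F_{A,A'})|\le\frac{C2^l}{C_0\ell}\sqrt{w(A)w(A')}.\tag{13}
$$

*Step 3: from sets to vectors.* Let $x\ge0$ satisfy $\sum_iw_ix_i^2\le1$. Then $x=\int_0^11_{\{x>r\}}\,dr$. Put $W=w([N])\le N+s$. Splitting at $r=W^{-1/2}$ and using Cauchy–Schwarz,
$$
\int_0^1\sqrt{w(\{x>r\})}\,dr\le1+\Big(\int_0^1r\,w(\{x>r\})\,dr\Big)^{1/2}\Big(\int_{W^{-1/2}}^1\frac{dr}r\Big)^{1/2}\le C\sqrt\ell.
$$
Split a general $x$ into its positive and negative parts, and integrate (13) over pairs of level sets. This gives $\Gamma_l\le C2^l/C_0$. Choosing $C_0\ge C$ completes the induction. ∎

### C.5 Proof body of Theorem 4

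Let $B=\theta yy^\top$. By (5) and (6), $\|B\|_G^2\le3T\theta^2\le3c_1^2p$ for every $G$. Hence $\mathcal G\subset\Omega_B=\Omega_{-B}$ for large $T$. Write $\Lambda_\pm=\Lambda_{1,\pm B}$. The linear terms cancel, so Lemmas 15 and 16 give
$$
\Lambda_++\Lambda_-\ge-Cc_1^2\quad\text{on }\mathcal G.
$$
By convexity, $e^{\Lambda_+/2}+e^{\Lambda_-/2}\ge2e^{-Cc_1^2}$ on $\mathcal G$. Lemma 14 and Cauchy–Schwarz give $\mathbb E[e^{\Lambda_+/2};\mathcal G]\le1$. Therefore
$$
\mathbb E[e^{\Lambda_-/2};\mathcal G]\ge1-\zeta,\qquad \zeta=Cc_1^2+o(1).
$$
Using Lemma 14 once more, we get $\mathbb E[(1-e^{\Lambda_-/2})^2;\mathcal G]\le2\zeta$.

Let $\mathcal A$ be the event that the algorithm rejects on $H$. By Lemma 14 for the shift $-B$, it rejects on $H+B$ at every point of $\Psi(\mathcal A\cap\mathcal G)$. Since $1-e^x\le2|1-e^{x/2}|$ for all real $x$,
$$
\mathbb P(\text{reject on }H+B)\ge\mathbb E[e^{\Lambda_-};\mathcal A\cap\mathcal G]\ge\mathbb P(\mathcal A)-\mathbb P(\mathcal G^c)-2\sqrt{2\zeta}.
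$$
The same argument applies to acceptance. Take $c_1$ small and then $T$ large. The two rejection probabilities then differ by at most $1/4$, including the errors from Lemma 10. ∎

## Appendix D. Proofs for the remaining results

**Proof of Corollary 3.** Conditional unbiasedness follows from Theorem 1. We have $\mathbb E\operatorname{Tr}K=n\tau$ and $\mathbb ES=n\tau+n(n-1)D$. Apply Theorem 1 conditionally on the data, and then Cauchy–Schwarz:
$$
\mathbb E|\widehat S-S|\le\sqrt3\,\varepsilon\,\mathbb E\sqrt{\operatorname{Tr}K\,(\operatorname{Tr}K+2S)}\le\sqrt3\,\varepsilon\sqrt{n\tau\,(3n\tau+2n^2D)}.
$$
Dividing by $n(n-1)$ proves (i).

For (ii), fix $h>0$. The Kolmogorov distance is at most
$$
\sup_t\mathbb P\big(|D_n-t|\le h\sigma_{\max}/n\big)+\mathbb P\big(|\widehat D_n-D_n|>h\sigma_{\max}/n\big).
$$
By Lemma 11 and (i), this is at most $C\sqrt h+o(1)$. Let $h\to0$. ∎

**Proof of Proposition 6.** Swapping $X_i$ and $Y_i$ multiplies row $i$ and column $i$ of $K$ by $-1$. If $P=Q$, these swaps preserve the law of the data. Given the algorithm's seed, the statistic and its replicates are then exchangeable. So the statistic is strictly the largest with probability at most $1/(\lceil1/\alpha\rceil+1)\le\alpha$.

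By (2) and Corollary 3(i),
$$
\mathbb E|\widehat D_n-D|\le C(\delta+\sqrt{\delta D}).\tag{14}
$$
A replicate is the same estimator for the kernel $\xi\xi'u(z,z')$, on data augmented by a random sign. This kernel has mean zero, variance $\sigma_{\rm full}^2+D^2$ and the same $\tau$. By (14), each replicate has absolute mean at most $C(\delta+D/n)$.

The test rejects if $\widehat D_n>D/2$ and all replicates are at most $D/2$. Markov's inequality and a union bound give the type II error bound.

For the last claim, use
$$
|x_+^{1/2}-D^{1/2}|\le\min\{|x-D|^{1/2},\ |x-D|/\sqrt D\}.
$$
Apply (14) with the first bound when $D\le\delta$, and with the second otherwise. ∎

**Proof of Theorem 7.** *Upper bound.* Run two versions of the test, each at level $1/6$ and with budget $T/2$. Reject if either rejects.

The first uses $n'=\min\{n,\lfloor cT^{3/4}\rfloor\}$ pairs and $\varepsilon=n'/(cT^{3/4})$. For small $c$ it fits the budget, and it has $\delta\le C(\sigma/n+T^{-3/4})$.

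The second uses $\min\{n,\lfloor c\sqrt T\rfloor\}$ pairs and $\varepsilon=0$. It has $\delta\le C(\sigma/n+\sigma T^{-1/2})$.

Proposition 6, applied to the version with the smaller $\delta$, gives the bound.

*Lower bound.* Use the linear kernel with $P=\mathcal N(0,\Sigma)$ and $Q=\mathcal N(\mu,\Sigma)$. The feature vector of $u$ is $X-Y\sim\mathcal N(\mu,2\Sigma)$, so
$$
D=\|\mu\|^2,\qquad \tau=2\operatorname{Tr}\Sigma+\|\mu\|^2,\qquad \sigma_{\rm full}^2=4\operatorname{Tr}\Sigma^2+4\mu^\top\Sigma\mu.
$$

Both hypotheses in Theorem 4 have $\tau\le1$ and $\sigma_{\rm full}\le T^{-1/4}$. Multiplying the kernel by $\min\{1,\sigma T^{1/4}\}$ places them in $\mathcal C(\sigma)$. The two error probabilities of any test sum to at least $3/4$, so they cannot both be at most $1/3$. This proves the bound by the computational term.

Next take $d=1$, $\Sigma=\sigma/4$ and $\mu^2=\sigma/(16n)$. Both hypotheses lie in $\mathcal C(\sigma)$. The Kullback–Leibler divergence between the laws of the full data is $1/8$, so their total variation distance is at most $1/4$. Hence $\Delta\ge\sigma/(16n)$. The larger of the two lower bounds is at least half their sum. ∎

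**Proof of Corollary 8.** If $|\kappa|\le1$, then $\sigma_{\rm full}\le\tau\le4$. The upper bounds follow from Proposition 6, with the first choice of $n'$ and $\varepsilon$ in the preceding proof.

For the RBF kernel and a Gaussian mean shift, Gaussian integration gives
$$
D=2\det(I+2\Sigma)^{-1/2}\Big(1-\exp\big(-\tfrac12\mu^\top(I+2\Sigma)^{-1}\mu\big)\Big).
$$
This is at least $c\|\mu\|^2$ whenever $\operatorname{Tr}\Sigma\le1$ and $\|\mu\|\le1$.

One RBF evaluation is determined by three inner products. Theorem 4 with budget $3T$, together with the one-dimensional example above at $\sigma=1$, therefore gives the lower bound for testing.

Finally, suppose that an estimator had mean absolute error at most one sixth of the alternative MMD under both hypotheses. Thresholding it at half that value would give a test with both errors at most $1/3$. So the same lower bound holds for estimation. ∎
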